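\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\HH{\mathbb H^n}
\def\bd{\partial\mathbb H^n}
\def\RP{\mathbb RP^n_H}
\def\Sp{\mathbb S^{n-1}}
\def\RR{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Invariance of volume in the extended hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho and Kim defined a complex valued volume for sets crossing the ideal boundary of hyperbolic space. They proved its invariance for regions with piecewise analytic transversal boundary and left the general case open. We determine how this volume transforms in every dimension $n\ge2$. The volume of a moving set is a function on $\mathbb H^n$, and the functions which occur are exactly the pointwise limits of harmonic functions. Invariance is restored, with no regularity assumption, when there is no logarithmic divergence at the ideal boundary. For piecewise analytic regions we replace transversality by a necessary and sufficient condition. For transversal regions we find the optimal regularity, which is of order $(n-1)/2$.
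\end{abstract}

\section{Introduction}

The formula for the metric of the Kleinian model makes sense outside the unit ball, where it describes de Sitter geometry up to sign. Cho and Kim \cite{CK1} joined the two geometries into an extended hyperbolic space. To a set $U$ which may cross the ideal boundary $\bd$ they assigned the volume
$$
\mu(U)=\lim_{\eps\to0+}\mu_\eps(U),\qquad \mu_\eps(U)=\int_UdV_\eps,\qquad
dV_\eps=\frac{d_\eps\,dx_1\cdots dx_n}{(d_\eps^2-|x|^2)^{\frac{n+1}2}},
$$
where $d_\eps=1-\eps i$. A Lebesgue measurable set is called \emph{$\mu$-measurable} if this limit exists and is finite. The form $dV_\eps$ singles out the origin $o$, so it is not clear that $\mu$ is a geometric quantity.

Their basic theorem \cite[Proposition 3.2]{CK1} says that $\mu(U)$ exists and is invariant under isometries if the boundary of $U$ is piecewise analytic and transversal to $\bd$, with at most two faces through each ideal point. Whether invariance holds for all $\mu$-measurable sets is left open there. In \cite{CK2} they weakened analyticity to $C^{0,\frac12+\alpha}$ for $n=2$ and to $C^{1,\alpha}$ for $n=3$, and gave a $C^1$ region of infinite volume for $n=3$. They also predicted that each further dimension costs half a derivative \cite[Remark 3.4]{CK2}. Zhang \cite{Z} proved invariance for polytopes in a related model, where he meets the same question about general sets. Invariant distributions have also been used to measure smooth sets in general position with respect to a light cone, in work of Bernig, Faifman and Solanes \cite{BFS}.

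In this paper we answer the general question and remove each hypothesis of the basic theorem as far as it can be removed. If every isometric image of $U$ is $\mu$-measurable, then $h_U(g\cdot o)=\mu(g^{-1}U)$ defines a function on $\HH$, and invariance means that $h_U$ is constant. Our main result, Theorem \ref{main}, is that for $n\ge2$
\begin{quote}
\emph{a function $h:\HH\to\mathbb C$ equals $h_U$ for some set $U$ if and only if it is the pointwise limit of a sequence of harmonic functions.}
\end{quote}
So invariance fails in general. It already fails for a union of two slabs (Example \ref{slab}).

The cause of the failure is a logarithmic divergence. Suppose that $\int_U\varphi\,dV_\eps=\beta(\varphi)\log\frac1\eps+o(\log\frac1\eps)$ for all smooth $\varphi$. In Section 4 we prove, with no assumption on the boundary of $U$, that
$$
\mu(g^{-1}U)=\mu(U)-2\beta\bigl(\log|\la\,\cdot\,,g\cdot o\ra|\bigr)
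$$
whenever the two volumes exist. For a piecewise analytic region in any position, we show that the volumes $\mu(gU)$ all exist and agree if and only if $\int_U\varphi\,dV_\eps$ converges for every smooth $\varphi$ (Theorem \ref{anal}).

Transversal regions are treated first, in Section 3, in every dimension and with corners of any codimension. There turn out to be two different thresholds. The volume exists for all regions with a given modulus of continuity exactly when a Dini condition of order $(n-1)/2$ holds. This proves and sharpens the prediction of \cite{CK2}. Invariance needs only a little-$o$ condition of the same order, and it fails under the corresponding big-$O$ condition. For $n=3$, for example, the volume of a $C^1$ region is invariant whenever it exists, while that of a Lipschitz region need not be.

Our method is to move the base point rather than the set, and then to take a Mellin transform in $\eps$. The transform satisfies an elliptic equation in the base point. That a logarithmic divergence governs the dependence on a regulator is familiar for renormalized volumes in the smooth setting \cite{G,GW}. The use of resolution of singularities in Section 4 follows Atiyah \cite{A} and Bernstein and Gelfand \cite{BG}.

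\section{The volume seen from a moving base point}

Throughout, $n\ge2$ and
$$
m=\frac{n+1}2,\qquad s=m-1=\frac{n-1}2 .
$$
Let $\la X,X\ra=-X_0^2+X_1^2+\cdots+X_n^2$. The extended space $\RP$ is the projective space of $\RR^{n,1}$. Its affine chart $K^n=\{X_0=1\}$ has coordinates $x\in\RR^n$, and $\HH$ is the unit ball of $K^n$. Isometries are elements of $PO(n,1)$. We represent $p\in\HH$ by the unit vector $(\sqrt{1+|y|^2},y)$ and put $q=-\la X,X\ra$ and $\ell_p=-\la X,p\ra$. On $K^n$ these functions become
$$
t=1-|x|^2,\qquad \ell_p=\sqrt{1+|y|^2}-x\cdot y .
$$
Powers of numbers in the closed lower half plane are taken with argument in $[-\pi,0]$, which is the sign convention of \cite{CK1}. For real $t$ we write such a power as $(t-i0)^a$.

Let $\Omega$ be the $O(n,1)$-invariant homogeneous density which equals $dx$ on $K^n$, and let $\Sigma=\{z\neq0:\im z\le-|z|/2\}$. For a bounded measurable function $f$ on $\RP$ and $z\in\Sigma$, put
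$$
F_f(p,z)=\int f\,(q+z\ell_p^2)^{-m}\,\Omega .
$$
The point $z_\eps=d_\eps^2-1$ lies in $\Sigma$ for $0<\eps\le1$, and a change of variables gives
\begin{equation}\label{base}
\mu_\eps(g^{-1}U)=d_\eps F_{1_U}(p,z_\eps),\qquad p=g\cdot o .
\end{equation}
We write $\mu_p(f)=\lim_{\eps\to0}F_f(p,z_\eps)$ when the limit exists. A subset of the double cover $\mathbb S^n_H$ is handled by letting $f$ count its points over each point of $\RP$. So our results apply to $\mathbb S^n_H$ too, with test functions pulled back from $\RP$.

If $f$ vanishes near $\bd$, then $F_f(p,z)$ tends to $\int f\,dV_0$ as $z\to0$, locally uniformly in $p$. Here $dV_0=(q-i0)^{-m}\Omega$ does not depend on $p$. Hence, when $p$ stays in a compact set, we may multiply $f$ by a smooth cutoff $\chi(t)$ equal to $1$ near $0$. We may thus assume that $f$ is supported in a thin \emph{collar} $|t|\le\delta_0$ on which all the $\ell_p$ are positive. In the collar we use coordinates $(t,\theta)$ with $\theta=x/|x|$, so that $dx=J(t)\,dt\,d\theta$ with $J$ smooth and positive. With $w_p=\ell_p^2$ we have
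\begin{equation}\label{sector}
F_f(p,z)=\int f\,(t+zw_p)^{-m}dx,\qquad |t+zw_p|\ge c\,(|t|+|z|).
\end{equation}

\begin{lem}\label{smooth}
(1) Let $\eta(t,\theta)$ be smooth and supported in the collar. As $z\to0$ in $\Sigma$, the integral $\int\eta\,(t+zw_p)^{-m}dt$ converges in $C^\infty(\Sp)$, locally uniformly in $p$, to the distributional pairing $\la(t-i0)^{-m},\eta(\cdot,\theta)\ra$.

(2) For $\eta\in C_c^\infty(\RR)$ supported in a fixed interval, put $\hat\eta(z)=\int\eta(t)(t+z)^{-m}dt$ and $\hat\eta(0)=\la(t-i0)^{-m},\eta\ra$. Then for some $N$ and all $z\in\Sigma$,
$$
|\hat\eta(z)|\le C\|\eta\|_{C^N}(1+|z|)^{-m},\qquad |\hat\eta(z)-\hat\eta(0)|\le C\|\eta\|_{C^N}|z| .
$$
\end{lem}

\begin{proof}
Let $E_N$ be an $N$-fold primitive of $\zeta^{-m}$ in the lower half plane. It is $C^r$ up to the real axis for integers $r<N-m$. For small $z$, integration by parts turns the integral into
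$$
\int E_N(t+zw_p)\,\bigl(-\partial_t\circ(1+z\partial_tw_p)^{-1}\bigr)^N\eta\;dt .
$$
For large $N$ this is as smooth as we like in $(z,\theta,p)$, up to $z=0$, where it equals the stated pairing. This gives (1), and also (2) for bounded $z$. For large $z$, (2) is clear.
\end{proof}

In particular, $\mu_p(f)$ exists and is independent of $p$ when $f$ is smooth. For rough $f$ supported in the collar we use the integrals
$$
Z_f(p,\lambda)=\int f\,(t-i0)^{\lambda-m}\ell_p^{-2\lambda}dx,\qquad
Z_f(\lambda;\varphi)=\int f\varphi\,(t-i0)^{\lambda-m}dx ,
$$
which are holomorphic for $\re\lambda>s$. There they satisfy
\begin{equation}\label{shift}
Z_f(p,\lambda)=Z_f(\lambda;\ell_p^{-2\lambda}),\qquad Z_f(\lambda;t\varphi)=Z_f(\lambda+1;\varphi).
\end{equation}
As a function of $p\in\HH$, $\ell_p$ satisfies $\Delta\ell_p=n\ell_p$ and $|\nabla\ell_p|^2=\ell_p^2-t$. Hence for $\re\lambda>s$,
\begin{equation}\label{pde}
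\Delta Z_f(p,\lambda)=2\lambda(2\lambda+1-n)Z_f(p,\lambda)-2\lambda(2\lambda+1)Z_f(p,\lambda+1).
\end{equation}

Let $\mathcal C_0$ be the arc $\{z_\eps:0<\eps\le1\}$, and let $\mathcal C$ be this arc followed by the ray $\{rz_1:r\ge1\}$. When $F_f(p,z_\eps)$ is bounded in $\eps$, define its Abel mean by
$$
M_f(p,\lambda)=\lambda\int_{\mathcal C_0}z^{\lambda-1}F_f(p,z)\,dz,\qquad 0<\lambda\le1 .
$$

\begin{lem}\label{mellin}
Let $f$ be supported in the collar, and let $A\ge\sup|f|$.

(1) Suppose $|F_f(p,z_\eps)|\le A\log\frac3\eps$ for $0<\eps\le1$. Then $Z_f(p,\cdot)$ extends holomorphically to $\re\lambda>0$. It is $O(A)$ on compact subsets and $O(A/\lambda)$ on $(0,1]$.

(2) If $F_f(p,z_\eps)=b\log\frac1\eps+o(\log\frac1\eps)$, then $\lambda Z_f(p,\lambda)\to b$ as $\lambda\to0+$.

(3) If $|F_f(p,z_\eps)|\le A$ for $0<\eps\le1$, then $M_f=O(A)$ and $Z_f-M_f=O(A\lambda)$ on $(0,1]$. If $\mu_p(f)$ exists, then $M_f$ and $Z_f$ tend to it as $\lambda\to0+$.

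The implied constants are locally uniform in $p$.
\end{lem}

\begin{proof}
Let $t\ne0$ and $s<\re\lambda<m$. Rotate $\mathcal C$ to the positive real axis if $t>0$, and to the negative one if $t<0$. Euler's beta integral then gives
$$
\int_{\mathcal C}z^{\lambda-1}(t+zw_p)^{-m}dz=B(\lambda,m-\lambda)(t-i0)^{\lambda-m}w_p^{-\lambda}.
$$
By (\ref{sector}), the integral of the absolute value is $O(|t|^{\re\lambda-m})$, which is integrable in $t$. So
\begin{equation}\label{mel}
B(\lambda,m-\lambda)Z_f(p,\lambda)=\int_{\mathcal C}z^{\lambda-1}F_f(p,z)\,dz .
\end{equation}
Since $F_f=O(A|z|^{-m})$, the part over the ray is holomorphic for $\re\lambda<m$. Under the hypothesis of (1), the part over $\mathcal C_0$ is holomorphic for $\re\lambda>0$ and is $O(A\lambda^{-2})$ on $(0,1]$. The beta factor has no zeros in $0<\re\lambda<m$, and $\lambda B(\lambda,m-\lambda)=1+O(\lambda)$. This gives (1).

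For (2) and (3), consider the measures $\lambda^2z^{\lambda-1}\log(1/z)\,dz$ and $\lambda z^{\lambda-1}dz$ on $\mathcal C_0$. They have bounded total variation. As $\lambda\to0+$ they concentrate at $z=0$ and their total masses tend to $1$. Both statements now follow from (\ref{mel}).
\end{proof}

We also need to know that moving the base point detects every distribution on the ideal boundary.

\begin{lem}\label{detect}
Let $Y$ be a homogeneous harmonic polynomial on $\RR^n$ of degree $\nu\ge1$, and put $(a)_\nu=a(a+1)\cdots(a+\nu-1)$. At $y=0$,
\begin{equation}\label{taylor}
Y(\partial_y)\ell_p^{-2\lambda}=(2\lambda)_\nu Y(x),\qquad Y(\partial_y)\log\ell_p=-(\nu-1)!\,Y(x).
\end{equation}
Let $T$ be a distribution on the collar with $tT=0$. Suppose that either $T(\ell_p^{-2\lambda})=0$ for one $\lambda>0$ and all $p$ near $o$, or $T(1)=T(\log\ell_p)=0$ for all $p$ near $o$. Then $T=0$.
\end{lem}

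\begin{proof}
Modulo multiples of $|y|^2$, the Taylor terms of degree $\nu$ are $(2\lambda)_\nu(x\cdot y)^\nu/\nu!$ and $-(x\cdot y)^\nu/\nu$. The operator $Y(\partial_y)$ kills the multiples of $|y|^2$ of degree $\nu$, so (\ref{taylor}) follows. Hence $T$ vanishes on harmonic polynomials. Every polynomial is harmonic modulo $t$, and polynomials are dense in $C^\infty$.
\end{proof}

\section{Optimal regularity for transversal regions}

Let $k$ be the integer part of $s$. A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0$. A function is of class $C^{k,\omega}$ if it is $C^k$ and its $k$-th derivatives have modulus of continuity $O(\omega)$. Put
$$
\omega^*(\delta)=\delta^{k-s}\omega(\delta).
$$
Thus $\omega^*=\omega$ for odd $n$, and $\omega^*=\delta^{-1/2}\omega$ for even $n$.

\begin{defi}\label{trans}
A measurable set $U$ is \emph{$C^{k,\omega}$-transversal} if, near each ideal point, it agrees up to a null set with a union of some of the orthants $\{\pm\rho_1>0,\dots,\pm\rho_r>0\}$. Here $r\ge0$, the $\rho_i$ are of class $C^{k,\omega}$, and $d\rho_1,\dots,d\rho_r,dt$ are linearly independent. When $n=2$, so that $k=0$, we require instead that $r\le1$ and that $\rho_1=u-\gamma(t)$ in a smooth chart $(t,u)$, with $\gamma$ of class $C^{0,\omega}$.
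\end{defi}

We regard the slice $a(t)=J(t)1_U(t,\cdot)$ as a distribution on $\Sp$. We show in the APPENDIX that for such a set there are distributions $a_0,\dots,a_k$ with
\begin{equation}\label{slice}
a(t)=\sum_{j=0}^kt^ja_j+R(t),\qquad |R(t)(\varphi)|\le C|t|^s\omega^*(|t|)\,\|\varphi\|_{C^{k+1}}
\end{equation}
for small $t$. The number $R(t)(1)$ is the Taylor remainder of the weighted area of the slice.

\begin{thm}\label{reg}
Let $U$ be $C^{k,\omega}$-transversal, and suppose that $\omega^*(\delta)\to0$ as $\delta\to0$.

(1) For every isometry $g$, $\mu_\eps(gU)-\mu_\eps(U)\to0$. Hence $gU$ is $\mu$-measurable if and only if $U$ is, and then $\mu(gU)=\mu(U)$.

(2) $U$ is $\mu$-measurable if and only if $\displaystyle\lim_{\delta\to0}\int_{\delta<|t|<\delta_0}R(t)(1)\,(t-i0)^{-m}dt$ exists.

\noindent In particular, $U$ has a finite invariant volume if
\begin{equation}\label{dini}
\int_0^1\omega^*(\delta)\,\frac{d\delta}{\delta}<\infty .
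\end{equation}
\end{thm}

\begin{proof}
Fix $p$, put $f=\chi(t)1_U$, and insert (\ref{slice}) in (\ref{sector}). The polynomial part contributes
$$
\sum_ja_j\Bigl(\int\chi(t)t^j(t+zw_p)^{-m}dt\Bigr).
$$
By Lemma \ref{smooth} this converges to a limit independent of $p$. For the remainder, (\ref{sector}) gives
\begin{equation}\label{kernel}
\bigl\|(t+zw_p)^{-m}-(t+z)^{-m}\bigr\|_{C^{k+1}(\Sp)}\le C|z|(|t|+|z|)^{-m-1}.
\end{equation}
So the contributions of $R$ at $p$ and at $o$ differ by at most
\begin{equation}\label{small}
C\int_0^{\delta_0}\frac{t^s\omega^*(t)|z|}{(t+|z|)^{m+1}}\,dt\le C\int_0^{\delta_0/|z|}\frac{\omega^*(|z|\tau)}{(1+\tau)^2}\,d\tau .
\end{equation}
This tends to $0$ by dominated convergence, which proves (1).

The contribution of $R$ at $o$ is $\int\chi R(t)(1)(t+z)^{-m}dt$. For $|t|\le|z|$ we have $|t+z|^{-m}\le C|z|(|t|+|z|)^{-m-1}$. For $|t|>|z|$ the same bound holds for $|(t+z)^{-m}-(t-i0)^{-m}|$. So this contribution differs from $\int_{|t|>|z|}\chi R(t)(1)(t-i0)^{-m}dt$ by at most a multiple of (\ref{small}). This proves (2).

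Finally, (\ref{dini}) forces $\omega^*\to0$, because $\omega$ is monotone. It also makes the integral in (2) absolutely convergent.
\end{proof}

For $n=2,3,4,5,\dots$, condition (\ref{dini}) covers the classes $C^{0,\frac12+\alpha}$, $C^{1,\alpha}$, $C^{1,\frac12+\alpha}$, $C^{2,\alpha},\dots$ of \cite{CK2}. For odd $n$, part (1) applies to all $C^k$ boundaries. Neither threshold can be lowered.

\begin{thm}\label{sharp}
(1) If $\omega$ violates (\ref{dini}), some $C^{k,\omega}$-transversal region is not $\mu$-measurable.

(2) There is a transversal region $U$ such that every $gU$ is $\mu$-measurable but $\mu(gU)$ is not constant. Its boundary near $\bd$ is of class $C^{k,\frac12}$ for even $n$, and of class $C^{k-1,1}$ for odd $n$.
\end{thm}

\begin{proof}
(1) Let $\gamma\in C^k$ vanish for $t\le0$ and satisfy $\gamma^{(k)}=\omega$ for $t\ge0$. By concavity, $\gamma(t)\ge ct^k\omega(t)$ for $t>0$. Put $U_\gamma=\{|t|<\delta_0,\ \theta_1>\gamma(t)\}$, where $\theta_1$ is the first coordinate of $\theta$. The set $U_0=\{|t|<\delta_0,\ \theta_1>0\}$ is $\mu$-measurable by Theorem \ref{reg}. The set $E=U_0\setminus U_\gamma$ lies in $\HH$, and its hyperbolic volume is at least $c\int_0^{\delta_0}\omega^*(t)\,dt/t=\infty$.

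Suppose $U_\gamma$ were $\mu$-measurable. Then $E$ would be too. By Lemma \ref{mellin}, $\int_Et^{\lambda-m}dx$ would extend holomorphically to $\re\lambda>0$ and stay bounded as $\lambda\to0+$. Landau's theorem says that the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II]{W}. So the integral would converge for all $\lambda>0$, and monotone convergence would give $E$ finite volume, a contradiction.

(2) Put $t_+=\max(t,0)$ and $U=\{|t|<\delta_0,\ |\theta_1-t_+^s|<\frac12\}$. Since $2s\ge s+\frac12$, the slices of $U$ satisfy
$$
a(t)=J(t)1_{\{|\theta_1|<1/2\}}+t_+^s\beta+O(|t|^{s+\frac12})
$$
in the dual of $C^1$. Here $\beta$ is a positive multiple of the difference of the uniform probability measures on $\{\theta_1=\frac12\}$ and $\{\theta_1=-\frac12\}$. As in the last proof, the first and last terms contribute a limit independent of $p$.

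The middle term contributes $\beta\bigl(\int_0^{\delta_0}\chi t^s(t+zw_p)^{-m}dt\bigr)$. Replacing $w_p(t,\theta)$ by $w_p(0,\theta)$ costs $O(|z|\log\frac1{|z|})$. Also $\int_0^{\delta_0}\chi t^s(t+\zeta)^{-m}dt=-\log\zeta+\mathrm{const}+o(1)$ as $\zeta\to0$ in $\Sigma$. Since $\beta(1)=0$, we obtain $\mu_p(1_U)=\mathrm{const}-2\beta(\log\ell_p)$. This is not constant, by Lemma \ref{detect}.
\end{proof}

\section{Invariance without transversality}

In the last example, logarithmic divergences of opposite sign at different places cancel in the total volume. We now show that this is the general mechanism.

\begin{defi}
A measurable set $U$ has \emph{residue} $\beta$ if
$$
\int_U\varphi\,dV_\eps=\beta(\varphi)\log\tfrac1\eps+o(\log\tfrac1\eps)\qquad\text{for all }\varphi\in C^\infty(\RP).
$$
It is \emph{locally $\mu$-measurable} if $\int_U\varphi\,dV_\eps$ converges for all such $\varphi$. In that case it has residue $0$.
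\end{defi}

\begin{thm}\label{law}
Let $U$ be any measurable set with residue $\beta$. Then $\beta$ is a distribution supported on $\bd$. If $U$ and $g^{-1}U$ are $\mu$-measurable and $p=g\cdot o$, then
\begin{equation}\label{anomaly}
\mu(g^{-1}U)=\mu(U)-2\beta(\log\ell_p).
\end{equation}
In particular, all $\mu$-measurable isometric images of a locally $\mu$-measurable set have the same volume.
\end{thm}

\begin{proof}
By the Banach--Steinhaus theorem there are $C$ and $N$ with $|\int_U\varphi\,dV_\eps|\le C\|\varphi\|_{C^N}\log\frac3\eps$ for $0<\eps\le1$. So $\beta$ is a distribution, and it clearly vanishes away from $\bd$.

Put $f=\chi(t)1_U$ and apply Lemma \ref{mellin} to $f\varphi$ at $o$. It shows that $Z_f(\lambda;\cdot)$ extends to a holomorphic family of functionals on $C^N$ for $\re\lambda>0$. It also shows that $\lambda Z_f(\lambda;\cdot)$ is bounded for $0<\lambda\le1$, and tends to $\beta$ on each smooth test function. By (\ref{shift}) and analytic continuation,
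$$
Z_f(p,\lambda)-Z_f(o,\lambda)=\lambda Z_f\Bigl(\lambda;\frac{\ell_p^{-2\lambda}-1}{\lambda}\Bigr).
$$
Let $\lambda\to0+$. The left side tends to $\mu(g^{-1}U)-\mu(U)$ by Lemma \ref{mellin}(3). The test function on the right tends to $-2\log\ell_p$ in $C^N$ on the collar, so the right side tends to $-2\beta(\log\ell_p)$.
\end{proof}

Theorem \ref{law} does not assert that $g^{-1}U$ is $\mu$-measurable. For piecewise analytic regions we can decide this as well. We call $U$ \emph{semianalytic} if, near each ideal point, it is a finite union of sets defined by finitely many analytic equations and inequalities. Faces and edges may be singular, and they may touch $\bd$ to any order or lie in it.

\begin{thm}\label{anal}
For a measurable semianalytic set $U$ the following are equivalent.

(a) $gU$ is $\mu$-measurable for all $g$ near the identity.

(b) $gU$ is $\mu$-measurable for all $g$.

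(c) There are distributions $\beta$ and $\kappa$, with $\beta(1)=0$, such that $\int_U\varphi\,dV_\eps=\beta(\varphi)\log\frac1\eps+\kappa(\varphi)+o(1)$ for all smooth $\varphi$.

\noindent When these hold, (\ref{anomaly}) holds for all $g$. The volumes $\mu(gU)$ all exist and are equal if and only if $U$ is locally $\mu$-measurable.
\end{thm}

\begin{proof}
Put $f=\chi(t)1_U$ and $Z=Z_f$. We use Hironaka's theorem in the form stated in \cite{A}. Near any point, a nonzero analytic function $G$ admits a proper analytic map $\varpi$ from a manifold, which is an isomorphism off $\{G=0\}$, such that $G\circ\varpi$ is locally a monomial times a unit. Apply it to the product of $t$ and the nonzero functions defining $U$. With a partition of unity, $Z(\lambda;\varphi)$ becomes a finite sum of terms
$$
\sigma(\lambda)\int_{(0,\infty)^n}u^{(\lambda-m)\alpha}E(u)^{\lambda-m}\psi(u)\,\varphi(\varpi(u))\,du .
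$$
Here $\alpha$ is a multi-index, $E>0$ is smooth, $\psi\in C_c^\infty(\RR^n)$, and $\sigma(\lambda)$ is $1$ or $e^{-i\pi(\lambda-m)}$. Integration by parts continues $Z(\lambda;\cdot)$ to a meromorphic family of distributions on $\mathbb C$, with a discrete set of real poles. In each vertical strip, for $|\im\lambda|\ge1$ and some $N$, it also gives
\begin{equation}\label{growth}
|Z(\lambda;\varphi)|\le C|\lambda|^N(1+e^{\pi\im\lambda})\|\varphi\|_{C^N}.
\end{equation}

Consider the following condition. It does not depend on $\chi$, because a change of $\chi$ changes $Z$ by an entire function.
\begin{quote}
(d) $Z$ has no pole in $\re\lambda\ge0$, except possibly a simple pole at $0$ whose residue $\beta$ satisfies $\beta(1)=0$.
\end{quote}
Clearly (b) implies (a), and (c) implies (d) by Lemma \ref{mellin}.

Assume (a). By Lemma \ref{mellin}, for $p$ near $o$ the function $Z_f(p,\lambda)=Z(\lambda;\ell_p^{-2\lambda})$ has no pole in $[0,\infty)$. Suppose that the largest pole of $Z$ is $\lambda_0\ge0$, with order $l$ and leading coefficient $T\ne0$. Since $\lambda_0+1$ is not a pole, (\ref{shift}) gives $tT=0$. If $\lambda_0>0$, then $T(\ell_p^{-2\lambda_0})=0$ for $p$ near $o$, contrary to Lemma \ref{detect}. So $\lambda_0=0$ and $T(1)=0$. If $l\ge2$, the coefficient of $\lambda^{1-l}$ in $Z_f(p,\lambda)-Z_f(o,\lambda)$ must vanish. This coefficient is $-2T(\log\ell_p)$, which again contradicts Lemma \ref{detect}. So (d) holds.

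Assume (d), and fix any $p$. Mellin inversion of the beta integral gives, for $s<c<m$ and $z\in\Sigma$,
$$
F_{f\varphi}(p,z)=\frac1{2\pi i}\int_{\re\lambda=c}B(\lambda,m-\lambda)\,Z(\lambda;\varphi w_p^{-\lambda})\,z^{-\lambda}d\lambda .
$$
The beta factor is $O(|\lambda|^Ne^{-\pi|\im\lambda|})$, and $-\frac{5\pi}6\le\arg z\le-\frac\pi6$. So by (\ref{growth}) the integrand decays exponentially in vertical strips, and we may move the line to $\re\lambda=-\eta$ for a small $\eta>0$. Write $Z=\beta/\lambda+Z_0+O(\lambda)$ and $B=1/\lambda+b_0+O(\lambda)$. The residue at $0$ gives
$$
F_{f\varphi}(p,z)=(b_0-\log z)\beta(\varphi)+Z_0(\varphi)-2\beta(\varphi\log\ell_p)+O(|z|^\eta).
$$
Taking $p=o$ gives (c). Taking $\varphi=1$ gives (b) and (\ref{anomaly}).

Finally, $t\beta=0$ by (\ref{shift}). So by Lemma \ref{detect} the right side of (\ref{anomaly}) is constant exactly when $\beta=0$, which is local $\mu$-measurability.
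\end{proof}

\begin{exa}\label{slab}
For $-1<c<0$ let $U_c=\{c<x_1<1\}\cup\{1/c<x_1<-1\}\subset K^n$. These sets are congruent under hyperbolic translations along the $x_1$-axis. For $\im a<0$,
$$
\int_{\RR^{n-1}}(a-|u|^2)^{-m}du=\frac{C_n}a,\qquad C_n=\frac{i^{n-1}\pi^s}{\Gamma(m)},
$$
as one sees by continuation from $a<0$. The function $L(x)=\frac12(\log(d_\eps+x)-\log(d_\eps-x))$ is an odd primitive of $d_\eps/(d_\eps^2-x^2)$. Hence $\mu_\eps(U_c)=-C_n(L(c)+L(1/c))$, and
$$
\mu(U_c)=C_n\Bigl(\frac{\pi i}2-2\operatorname{artanh}c\Bigr).
$$
So congruent polyhedral sets can have different volumes.
\end{exa}

This example has faces tangent to $\bd$. Polyhedra with no such face were shown to be $\mu$-measurable in \cite[Proposition 3.5]{CK1}. Their edges may be tangent, and many faces may pass through one ideal point. We add invariance, reusing the wedge estimate from the appendix of that paper.

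\begin{cor}
Every set in the algebra generated by half spaces not tangent to $\bd$ has an invariant volume.
\end{cor}

\begin{proof}
By Theorem \ref{anal} it is enough to prove local $\mu$-measurability near each ideal point $\xi$. There the indicator function is almost everywhere an integer combination of indicators of sets
$$
O=\{\la X,v_1\ra>0,\dots,\la X,v_r\ra>0\},
$$
with spacelike $v_i\perp\xi$. We use induction on $r$. If $v_1,\dots,v_r,\xi$ are independent, then $t$ and the $\la X,v_i\ra$ are part of a coordinate system. The slice integrals are then smooth in $t$, and Lemma \ref{smooth}(2) applies.

Otherwise there is a nontrivial relation $\sum a_iv_i=c\,\xi$ with $c\in\{0,1\}$. Reversing one $v_i$ changes $1_O$ into its negative plus a term with $r-1$ inequalities. So we may assume that all $a_i\ge0$ and $a_1>0$. If $c=0$, then $O$ is empty. If $c=1$, then $0<a_1\la X,v_1\ra\le\la X,\xi\ra$ on $O$. After a rotation, this puts $O$ in a wedge $\{|x_1|\le Cu\}$, where $u=x_n-1>0$. On this wedge $|t|\ge u+x_2^2+\cdots+x_{n-1}^2$. So the integral of $|t|^{-m}$ over $O$ near $\xi$ is at most $C\int_0^1u^{-1/2}du$, and dominated convergence applies.
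\end{proof}

\section{General measurable sets and harmonic functions}

If every isometric image of $U$ is $\mu$-measurable, put $h_U(p)=\mu_p(1_U)$. By (\ref{base}), $h_U(g\cdot o)=\mu(g^{-1}U)$. Harmonic functions on $\HH$ are allowed to be complex valued, and $D_j$ denotes the closed hyperbolic ball of radius $j$ about $o$.

\begin{thm}\label{main}
A function $h:\HH\to\mathbb C$ equals $h_U$ for some Lebesgue measurable set $U$ if and only if it is the pointwise limit of a sequence of harmonic functions on $\HH$.
\end{thm}

The two directions are Propositions \ref{nec} and \ref{suf}. We use the approximation theorem of Lax and Malgrange \cite[Section 3.10]{N}. It says that if $K\subset\HH$ is compact and its complement has no bounded component, then every function harmonic near $K$ is a uniform limit on $K$ of functions harmonic on $\HH$.

\begin{pro}\label{nec}
If every isometric image of $U$ is $\mu$-measurable, then $h_U$ is a pointwise limit of harmonic functions.
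\end{pro}

\begin{proof}
The compact sets
$$
K_j=\{p\in D_j:|F_{1_U}(p,z_\eps)|\le j\text{ for }0<\eps\le1\}
$$
increase and cover $\HH$. Fix $j$, choose a collar suitable for $D_{j+2}$, and put $f=\chi(t)1_U$ and $Z=Z_f$. By Lemma \ref{mellin}, for each $p\in D_{j+2}$ the function $Z(p,\cdot)$ is holomorphic on $\re\lambda>0$.

\emph{Step 1: $Z$ is real analytic in $(p,\lambda)$ near $D_{j+1}\times(0,s+2]$, and (\ref{pde}) holds on $D_{j+1}\times(0,1]$.} This is an instance of the cross theorems for separately analytic functions (see \cite{S}), and we recall the argument.

Put $a=s+2$. Let $W\subset\mathbb C^n$ be a small closed polydisc centered at the coordinate $y_0$ of a point of $D_{j+1}$. The integral defining $Z$ is holomorphic and bounded near $W\times\{|\lambda-a|\le1\}$. Write $Z=\sum c_l(y)(\lambda-a)^l$. The functions $u_l=l^{-1}\log|c_l|$, for $l\ge1$, are plurisubharmonic and uniformly bounded above. For real $y$ the radius of convergence is at least $a$, so $\limsup u_l(y)\le-\log a$.

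For a general $y\in W$, apply the sub-mean value inequality in each variable. Use the harmonic measure of the upper or lower half disc containing that coordinate, or the point mass if the coordinate is real. As $y\to y_0$, the mass which the product measure gives to the real points tends to $1$. So for each $\eta>0$, Fatou's lemma gives $\limsup u_l\le-\log a+\eta$ on a complex neighborhood of $y_0$. By Hartogs' lemma, the series converges locally uniformly for $y$ near $y_0$ and $|\lambda-a|<ae^{-2\eta}$. This proves analyticity, and (\ref{pde}) persists by continuation in $\lambda$.

\emph{Step 2: $Z$ is almost harmonic near $K_j$.} By Step 1 and (\ref{pde}),
\begin{equation}\label{almost}
|\Delta Z(p,\lambda)|\le C\lambda\,(|Z(p,\lambda)|+1),\qquad p\in D_{j+1},\quad0<\lambda\le1 .
\end{equation}
Constants may depend on $j$ but not on $\lambda$. By Lemma \ref{mellin}(3), $|Z|\le C$ on $K_j$.

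Let $\hat K\subset D_j$ be the union of $K_j$ and the bounded components of its complement. On each such component $V$, the maximum principle and (\ref{almost}) give
$$
\sup_V|Z|\le C\sup_{\partial V}|Z|+C\sup_V|\Delta Z|\le C+C\lambda\sup_V|Z| .
$$
The suprema are finite by Step 1. So for small $\lambda$ we have $|Z|\le C$ on $\hat K$. Hence $|\Delta Z|\le C\lambda$ on some open neighborhood $V_\lambda\subset D_{j+1}$ of $\hat K$.

Subtract from $Z$ the Green potential whose Laplacian is $1_{V_\lambda}\Delta Z$. This potential is $O(\lambda)$, and the difference is harmonic near $\hat K$. By the Lax--Malgrange theorem, $Z(\cdot,\lambda)$ is therefore within $C\lambda$ on $K_j$ of a function harmonic on $\HH$.

\emph{Step 3: conclusion.} By Lemma \ref{mellin}(3), $M_{1_U}-Z$ tends to the constant $\int(1_U-f)\,dV_0$ uniformly on $K_j$ as $\lambda\to0+$. So there are $\lambda_j\in(0,1/j)$ and a harmonic function $H_j$ on $\HH$ with
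\begin{equation}\label{Hj}
|H_j-M_{1_U}(\cdot,\lambda_j)|\le1/j\quad\text{on }K_j .
\end{equation}
Now let $j\to\infty$. Each $p$ lies in $K_j$ for all large $j$, and $M_{1_U}(p,\lambda_j)\to h_U(p)$. Hence $H_j(p)\to h_U(p)$.
\end{proof}

By Baire's theorem the $H_j$ are locally bounded on a dense open set, so $h_U$ is always harmonic on such a set. If the convergence defining $h_U$ is locally bounded, we obtain more.

\begin{cor}\label{crit}
Suppose that $\mu_\eps(gU)$ converges for every $g$, and is bounded for $0<\eps\le1$ and $g$ in any compact set. Then $h_U$ is harmonic on $\HH$. For each homogeneous harmonic polynomial $Y$ of degree $\nu\ge1$, the function $Z_f(\lambda;Y)$ with $f=\chi(t)1_U$ continues analytically to $\lambda>0$, and
$$
Y(\partial_y)h_U(o)=2(\nu-1)!\lim_{\lambda\to0+}\lambda Z_f(\lambda;Y).
$$
The volume of $U$ is invariant if and only if all these limits vanish.
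\end{cor}

\begin{proof}
By (\ref{Hj}), the $H_j$ are eventually bounded on each compact set, so their limit is harmonic. Near $o$ and for $0<\lambda\le1$, the function $Z_f(\cdot,\lambda)$ is bounded by Lemma \ref{mellin}, and $Z_f(\cdot,\lambda+1)$ is bounded in $C^\infty$ by Step 1. Elliptic estimates for (\ref{pde}) then bound $Z_f(\cdot,\lambda)$ in $C^\infty$ near $o$. So it converges in $C^\infty$ to $h_U$ minus a constant.

By (\ref{taylor}), $Y(\partial_y)Z_f(o,\lambda)=(2\lambda)_\nu Z_f(\lambda;Y)$. This gives the continuation and the formula. Finally, if $h_U$ is not constant, its lowest nonconstant Taylor term at $o$ is a harmonic polynomial $Y$, and then $\overline Y(\partial_y)h_U(o)\ne0$.
\end{proof}

For the converse we place residues at widely separated scales near $\bd$.

\begin{pro}\label{suf}
If harmonic functions $H_j$ converge pointwise on $\HH$ to $h$, then $h=h_U$ for some measurable $U$. If $h$ is harmonic, $U$ can be chosen so that $\mu_\eps(gU)$ converges locally uniformly in $g$.
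\end{pro}

\begin{proof}
\emph{Step 1: reduction to Poisson integrals.} For a smooth complex function $b$ on $\Sp$ with mean zero, put
$$
\mathcal Pb(p)=-2\int_{\Sp}b(\theta)\log\ell_p(\theta)\,d\theta .
$$
This vanishes at $o$. It is harmonic, since $\Delta\log\ell_p=n-1$ when $t=0$.

A harmonic function is the locally uniform sum of its components in spherical harmonics about $o$. The component belonging to a spherical harmonic $Y$ solves a radial equation whose regular solutions form a one-dimensional space. In degree $0$ the component is therefore constant. In positive degree it is a multiple of $\mathcal PY$, which is nonzero by (\ref{taylor}). So we can choose $b_j$ with $|\mathcal Pb_j-H_j+H_j(o)|\le1/j$ on $D_j$. Then $\mathcal Pb_j\to h-h(o)$ pointwise. If $h$ is harmonic we take $H_j=h$, and the convergence is locally uniform. Put $b_0=0$.

\emph{Step 2: one block.} The real and imaginary parts of the distribution $(t-i0)^{-m}$ are linearly independent. So there are real $\rho_1,\rho_2\in C_c^\infty(-1,1)$ with $\hat\rho_1(0)=1$ and $\hat\rho_2(0)=i$. Fix $b$ of mean zero. For $0<v\le\frac14$ define a real smooth function $\phi_v$ by
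$$
\phi_v\,dx=v^s\bigl[\rho_1(t/v)\re b(\theta)+\rho_2(t/v)\im b(\theta)\bigr]dt\,d\theta .
$$
Let $p$ range over a compact set and let $v$ be small. Substituting $t=v\tau$ gives $F_{\phi_v}(p,z)=\Psi(v,z/v)$, where
$$
\Psi(v,\zeta)=\iint\bigl[\rho_1(\tau)\re b+\rho_2(\tau)\im b\bigr]\bigl(\tau+\zeta w_p(v\tau,\theta)\bigr)^{-m}d\tau\,d\theta .
$$
The further substitution $\tau'=\tau/w_p(v\tau,\theta)$ shows that $\Psi(v,\cdot)=\hat\eta_v$. Here $\eta_v(\tau')$ is smooth in $(v,\tau')$ up to $v=0$, and is supported in a fixed interval. Also $\Psi(0,0)=\int b\,d\theta=0$. So Lemma \ref{smooth}(2) gives, for $\zeta\in\Sigma$,
\begin{equation}\label{psi}
|\Psi(v,\zeta)-\Psi(0,\zeta)|\le Cv,\qquad|\Psi(0,\zeta)|\le C\min(|\zeta|,|\zeta|^{-m}).
\end{equation}
Frullani's integral gives $\int_0^\infty[\hat\rho_i(wz/v)-\hat\rho_i(z/v)]\,dv/v=-\hat\rho_i(0)\log w$ for $w>0$. Since $b$ has mean zero, it follows that
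\begin{equation}\label{frull}
\int_0^\infty\Psi(0,z/v)\,\frac{dv}v=\mathcal Pb(p).
\end{equation}

For $T\ge2$, let $\chi_T(v)$ be $0$ when $\log\frac1v\le T$, be $1$ when $\log\frac1v\ge2T$, and be linear in $\log v$ in between. Put
$$
f_{b,T}=\int_0^{1/4}\chi_T(v)\,\phi_v\,\frac{dv}v .
$$
Then $\sup|f_{b,T}|\le Ce^{-sT}$. We have $|\chi_T(v)-\chi_T(|z|)|\le T^{-1}\bigl|\log(|z|/v)\bigr|$. So for large $T$, (\ref{psi}) and (\ref{frull}) give
\begin{equation}\label{block}
|F_{f_{b,T}}(p,z)-\chi_T(|z|)\,\mathcal Pb(p)|\le C/T\qquad(z\in\Sigma),
\end{equation}
uniformly on the given compact set of $p$.

For any $T,T'$, the difference $f_{b,T}-f_{b,T'}$ is smooth and has mean zero on each sphere $t=\mathrm{const}$. By Lemma \ref{smooth} its volume is $0$ at every base point. Use (\ref{block}) for $T'$ and let $T'\to\infty$. We find that for each fixed $T$, $F_{f_{b,T}}(p,z)\to\mathcal Pb(p)$ as $z\to0$, locally uniformly on all of $\HH$.

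\emph{Step 3: summing the blocks.} Choose $T_j>2T_{j-1}$ so large that $f_j=f_{b_j-b_{j-1},T_j}$ satisfies $|f_j|\le2^{-j-2}$, and that its error in (\ref{block}) is at most $2^{-j}$ on $D_j$. Put $f_*=\sum_{j\ge1}f_j$. Each error tends to $0$ with $z$, and on a compact set all but finitely many are dominated by $2^{-j}$. Hence, locally uniformly in $p$,
$$
F_{f_*}(p,z)=\sum_{j\ge1}\chi_{T_j}(|z|)\bigl(\mathcal Pb_j(p)-\mathcal Pb_{j-1}(p)\bigr)+o(1).
$$
The sum is a convex combination of $\mathcal Pb_{j-1}(p)$ and $\mathcal Pb_j(p)$ for an index $j$ which tends to infinity as $z\to0$. So $\mu_p(f_*)=h(p)-h(o)$.

For real $a_1,a_2$, define a smooth function $f_0$ by $f_0\,dx=v^s(a_1\rho_1+a_2\rho_2)(t/v)\,dt\,d\theta$. Its volume is $(a_1+ia_2)\operatorname{vol}(\Sp)$ at every base point, and its supremum is $O(v^s)$. We can therefore arrange that $|f_0|\le\frac14$ and $\mu_p(\frac12+f_0)=h(o)$. Then $f=\frac12+f_0+f_*$ takes values in $[0,1]$, and $\mu_p(f)=h(p)$ for all $p$.

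\emph{Step 4: replacing $f$ by a set.} Partition $\RP\setminus\bd$ into measurable sets $S_1,S_2,\dots$, each at positive distance from $\bd$ and lying on one side of it. On $S_j$ the form $dV_0$ has constant phase and finite total mass. The ratios
$$
r_{p,z}=(q+z\ell_p^2)^{-m}/(q-i0)^{-m},\qquad p\in D_j,\quad z\in\Sigma,\quad|z|\le3,
$$
are equicontinuous on $S_j$. Cut $S_j$ into finitely many cells on which their oscillation is at most $2^{-j}/(1+\int_{S_j}|dV_0|)$. In each cell $Q$, choose $U\cap Q$ so that $\int_{U\cap Q}dV_0=\int_Qf\,dV_0$. This is possible because $0\le f\le1$.

The contribution $\int_{S_j}(1_U-f)\,r_{p,z}\,dV_0$ of $S_j$ to $F_{1_U-f}(p,z)$ is then at most $2^{-j}$ for $p\in D_j$. It also tends to $0$ with $z$, locally uniformly on $\HH$. So $F_{1_U-f}\to0$ locally uniformly, and $h_U=h$. When $h$ is harmonic, all the limits above are locally uniform.
\end{proof}

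\begin{rem}
The function $h_U$ need not be continuous. Consider the compact set made of $o$ and the shell $1/j\le d(o,p)\le j$ with a thin open cone removed. Choose the cones so that each point lies in only finitely many of them. The Lax--Malgrange theorem on these sets shows that the indicator function of $\{o\}$ is a pointwise limit of harmonic functions. So there is a set $U$ with $\mu(gU)=1$ when $g$ fixes $o$, and $\mu(gU)=0$ for every other isometry.
\end{rem}

\bigskip
\centerline{\bf APPENDIX}
\medskip

\noindent\emph{The slices of a $C^{k,\omega}$-transversal set have the expansion (\ref{slice}).}

\begin{proof}
By a partition of unity it suffices to treat one orthant in a chart $(t,u)$, with $u\in\RR^d$. Put
$$
I(t)=\int_{\{u:\ \rho_1(t,u)>0,\dots,\rho_r(t,u)>0\}}\varphi(t,u)\,du ,
$$
where $\varphi$ is supported in a fixed compact subset of the chart. We claim that $\|I\|_{C^{j,\omega}}\le C\|\varphi\|_{C^{j,\omega}}$ for $0\le j\le k$. Since $C^{k+1}\subset C^{k,\omega}$, Taylor's formula then gives (\ref{slice}), with $a_j(\varphi)=I^{(j)}(0)/j!$.

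If $n=2$, then $I(t)=\pm\int_{\gamma(t)}^{\pm\infty}\varphi\,du$ and the claim is clear. So let $k\ge1$. Transversality says that the gradients $\nabla_u\rho_i$ are independent. We use induction on $j$, for all $d$ and $r$ at once.

For $j=0$, the slices at $t$ and $t'$ differ, within the support of $\varphi$, by a set of measure $O(|t-t'|)$. This is $O(\omega(|t-t'|))$ by concavity, and the claim follows.

Let $j\ge1$. After refining the partition of unity, each face $\{\rho_i=0\}$ is a graph $u_l=\gamma_i(t,u')$ over a coordinate hyperplane. By the implicit function theorem $\gamma_i$ is of class $C^{k,\omega}$. Differentiating gives
$$
I'(t)=\int_{\{\rho_1>0,\dots,\rho_r>0\}}\partial_t\varphi\,du+\sum_{i=1}^r\pm\int\varphi(t,\gamma_i,u')\,\partial_t\gamma_i\,du' .
$$
The $i$-th integral in the sum is taken where the other defining functions, restricted to the $i$-th face, are positive. These restrictions are of class $C^{k,\omega}$ and have independent gradients in $u'$. All the integrands have $C^{j-1,\omega}$ norm at most $C\|\varphi\|_{C^{j,\omega}}$. So the induction hypothesis applies to every term, and the claim follows.
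\end{proof}

\end{document}
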